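\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Total reflection of coherent light by a stable soliton in a transparent waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stable optical soliton can turn an almost perfectly transparent planar waveguide into an exact mirror for a weak coherent beam. One three-layer core serves all angles up to a prescribed maximum, and the soliton intensity selects the angle. For a homogeneous Kerr core we solve the scattering problem exactly and determine all its Fano resonances. In the paraxial limit no stable soliton of a homogeneous medium totally reflects coherent light, whatever the local nonlinearity.
\end{abstract}

\maketitle

A localized nonlinear excitation couples an incident wave to harmonics that cannot propagate. Interference with these closed channels may suppress the transmission completely \cite{Cretegny,Breathers}, which is a form of the Fano resonance \cite{Fano,Review}. Explicit results are known for lattices in which the coupling acts on a single site \cite{Breathers,Vicencio,Naether}. In linear waveguides, exact transmission zeros have been proved for small perturbations of a trapped mode \cite{Chesnel}. A spatial optical soliton falls into neither class, since the coupling it induces is both extended and strong.

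Flach, Fleurov, Gorbach and Miroshnichenko \cite{Source} found total reflection by such a soliton numerically in two settings. One is a homogeneous slab with partially coherent beams, later extended to detuned beams \cite{Gorbach}. The other is a triple-well core with coherent beams. There the zero lies at angles for which the empty structure is already nearly opaque, and it disappears at high intensity. It is also narrow: observing it in transmission requires $\Delta k\lesssim10^{-3}$ at a transverse wave number $k\approx0.18$ \cite{Gorbach}.

In this Letter we remove these three restrictions within the same model. Our main result, statement (III) below, is a core in which a stable soliton switches the transmission of coherent light from above $1-\delta$ to exactly zero, for any $\delta>0$ and at every angle up to a prescribed maximum. Before that we classify the resonances of the homogeneous core (I), and show that changing the nonlinearity cannot replace the index modulation (II). All results are analytical. The scattering in (I) and (III) is treated without the paraxial approximation.

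In the units of Ref.~\cite{Source}, with the positive Kerr coefficient absorbed in the field, we have
\begin{equation}
E_{zz}+E_{xx}+n^2(x)E+|E|^2E=0 .
\label{helm}
\end{equation}
The index is even and equals $n_0$ outside a finite interval. We write $V=n_0^2-n^2$. A soliton $E=C(x)e^{i\beta z}$ with an even positive profile obeys
\begin{equation}
C''=(\gamma^2+V-C^2)C,\qquad \gamma^2=\beta^2-n_0^2 ,
\end{equation}
and carries the power $P=\int C^2dx$.

A probe at an angle $0<\theta\le90^\circ$ to the soliton has $k=n_0\sin\theta$ and $k_z=n_0\cos\theta$. We linearize in the perturbation $Ae^{ik_zz}+B^*e^{i(2\beta-k_z)z}$. The vector $Y=(A,B)^T$ then satisfies \cite{Source}
\begin{equation}
Y''+(\Lambda+U)Y=0,\qquad U=C^2(2+\mu\sigma)-V .
\label{chan}
\end{equation}
Here $\Lambda=\diag(k^2,-\kappa^2)$, the matrix $\sigma$ exchanges the two components, and $0<\mu\le1$ measures the coherence of the beams. With $\Omega=\beta-k_z$,
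\begin{equation}
\kappa^2=(2\beta-k_z)^2-n_0^2=k^2+2\gamma^2+2\Omega^2 .
\label{kappa}
\end{equation}
The scattering solution has $B\to0$ at both infinities, $A\simeq e^{ikx}+\rho e^{-ikx}$ on the left, and $A\simeq\tau e^{ikx}$ on the right. The transmission coefficient is $T=|\tau|^2$.

We use the standard Jost solutions \cite{KS} $\Phi\simeq e^{ikx}e_1$ and $\Psi\simeq e^{-\kappa x}e_2$, $x\to+\infty$, where $e_1,e_2$ are the unit vectors. The second one is real and solves
\begin{equation}
\Psi(x)=e^{-\kappa x}e_2-\int_x^\infty\mathcal G(x'-x)\,U\Psi\,dx',
\label{volt}
\end{equation}
with $\mathcal G(x)=\diag(k^{-1}\sin kx,\kappa^{-1}\sinh\kappa x)$. In the equation for $e^{\kappa x}\Psi$ the kernel is bounded by $|U|/\kappa$. Iteration therefore converges, and $\Psi,\Psi'$ depend continuously on $k\ge0$, $\kappa>0$ and $U\in L^1$. The solution $\Phi$ is built by iteration on a half line where $\int|U|$ is small, with the Green function $e^{-\kappa|x-x'|}/2\kappa$ in the closed channel.

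Let $F$ be the matrix with columns $\Phi,\Psi$. The Wronskian $Y\cdot Z'-Y'\cdot Z$ of two solutions is constant, so $F^TF'$ is symmetric. The scattering solution is $\tau\Phi+c\Psi$. Its Wronskians with $\Phi(-x)$ and $\Psi(-x)$ are $2ik$ and $0$, by the conditions on the left. Evaluating them at $x=0$ gives $F^TF'(\tau,c)^T=(ik,0)^T$, whence
\begin{equation}
\tau=\frac{-ikD}{\det F(0)\det F'(0)},\qquad D=-\Psi(0)\cdot\Psi'(0).
\label{tau}
\end{equation}
Suppose that $c_1\Phi+c_2\Psi$ or its derivative vanishes at $x=0$. Then its conserved flux $\mathrm{Im}\,Y^*\cdot Y'=k|c_1|^2$ is zero, so $c_1=0$. Hence the denominator is nonzero whenever $\Psi(0)\neq0$ and $\Psi'(0)\ne0$. \emph{Under this condition total reflection is equivalent to the single real equation $D=0$.}

We begin with the homogeneous core. Let $s=(\sqrt{17}-1)/2\approx1.56$, so that $s(s+1)=4$.

(I) \emph{Let $n\equiv n_0$. For $\beta\ge sn_0$ there is no total reflection. For $\beta<sn_0$ there is a threshold $0<\mu_c(\beta)<0.92$ such that exactly one angle is totally reflected if $\mu<\mu_c$, and none if $\mu\ge\mu_c$. This angle decreases strictly with $\mu$.}

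To prove this, choose the unit of length so that $\gamma=1$. Then $C^2=2S^2$ with $S=\sech x$, and $\kappa>\sqrt2$. We change the sign of one channel, which replaces $\sigma$ by $-\sigma$ and leaves $\tau$ unchanged. The identities
\begin{align*}
(S^p)''&=[p^2-p(p+1)S^2]S^p,\\
(S^p\tanh x)''&=[p^2-(p+1)(p+2)S^2]S^p\tanh x
\end{align*}
give two expansions of each Jost solution for $x>0$,
\[
Y=\sum_{j\ge0}c_jS^{p_j}=\tanh x\sum_{j\ge0}d_jS^{p_j},\qquad p_j=p_0+2j .
\]
Both are matrix hypergeometric series of the type studied in Ref.~\cite{Tirao}. Their coefficients obey
\begin{gather}
c_j=\Gamma_jN(p_{j-1})c_{j-1},\quad d_j=\Gamma_jN(p_{j-1}+1)d_{j-1},
\label{rec}\\
\Gamma_j=(p_j^2+\Lambda)^{-1},\quad N(p)=p(p+1)-4+2\mu\sigma .\nonumber
\end{gather}
For $\Psi$ we take $p_0=\kappa$ and $c_0=d_0=2^{-\kappa}e_2$. For $\Phi$ we take $p_0=-ik$ and $c_0=d_0=2^{ik}e_1$.

The matrices in (\ref{rec}) are $1-3/(2j)+O(j^{-2})$ and $1-1/(2j)+O(j^{-2})$. So $j^{3/2}c_j$ and $j^{1/2}d_j$ are given by absolutely convergent matrix products. These are continuous in the parameters, and invertible if all factors are. Now let $x\to0^+$ in the second series and in the derivative of the first. Since $\tanh x\sum_{j\ge1}j^{-1/2}S^{2j}\to\sqrt\pi$, we find
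\begin{equation}
Y(0)=\sqrt\pi\lim j^{1/2}d_j,\quad Y'(0)=-2\sqrt\pi\lim j^{3/2}c_j .
\label{lim}
\end{equation}
Equations (\ref{tau})--(\ref{lim}) give $\tau$ exactly for all $\beta,\theta,\mu$.

In particular, $D=2\pi4^{-\kappa}e_2\cdot N(\kappa)X$, where
\begin{multline*}
X=\lim_{J\to\infty}J^2\,\Gamma_1N(p_1)\Gamma_2\cdots N(p_{J-1})\Gamma_J\\
\times\Gamma_JN(p_{J-1}+1)\cdots\Gamma_1N(p_0+1)e_2 .
\end{multline*}
This product contains each $\Gamma_j$ twice, and each of $N(\kappa+1),\dots,N(\kappa+2J-1)$ once. For $p\ge1+\sqrt2$ we have $p(p+1)-4\ge3\sqrt2>2\mu$. All factors are therefore invertible and have nonnegative entries. Since also $N(\kappa)e_2\neq0$, the vectors $X$, $\Psi(0)$ and $\Psi'(0)$ are nonzero.

The factors act on the ratio $r$ of the first component to the second as
\begin{align*}
N(p):&\ r\mapsto \mathcal M(r,\epsilon)=\frac{r+\epsilon}{1+\epsilon r},& \epsilon&=\frac{2\mu}{p^2+p-4},\\
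\Gamma_j:&\ r\mapsto g_jr,& g_j&=\frac{4j(\kappa+j)}{p_j^2+k^2}.
\end{align*}
Both maps preserve $[0,1]$, so $X_2>0$. With $r=X_1/X_2$, total reflection occurs if and only if
\begin{equation}
\kappa(\kappa+1)+2\mu r=4 .
\label{fano}
\end{equation}

We need three properties of $r$. First, $\mathcal M$ increases in both arguments, so $r$ is nondecreasing in $\mu$.

Second, $\mathcal M(gr,\epsilon)\ge g\mathcal M(r,\epsilon)$ for $0<g\le1$, and $\mathcal M(\mu r,\mu\epsilon)\ge\mu\mathcal M(r,\epsilon)$. We may thus pull $\mu$ and all $g_j$ out of the iteration. At $\mu=1$ each remaining step multiplies $(1+r)/(1-r)$ by $(p+2)(p-1)/[(p+3)(p-2)]$. These factors telescope to $(\kappa+3)/(\kappa-1)$. Therefore
\begin{equation}
r\ge\frac{2\mu}{\kappa+1}\prod_{j\ge1}g_j^2>0 .
\label{low}
\end{equation}

Third, $e^{5.4\kappa}r$ is nondecreasing in $\kappa\ge\sqrt2$ along any path with $0\le dk^2/d\kappa\le2\kappa$. To see this, follow $\zeta=-d\ln r/d\kappa$ through the finite product. The first step gives $r=\epsilon$, and for all relevant $p$
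\[
0<-\frac{d\ln\epsilon}{d\kappa}=\frac{2p+1}{p^2+p-4}<1.4 .
\]
The derivatives of $\ln\mathcal M$ with respect to $\ln r$ and $\ln\epsilon$ are nonnegative, with sum $(1-\epsilon r)/(1+\epsilon r)\le1$. So a factor $N$ cannot raise $\zeta$ above $\max(\zeta,1.4)$. A factor $\Gamma_j$ adds
\[
-\frac{d\ln g_j}{d\kappa}\le\frac{4(\kappa+j)}{p_j^2}-\frac1{\kappa+j}\le\frac{4\kappa}{p_j^2},
\]
and $\sum_{j\ge1}4\kappa/p_j^2\le2$. Hence $\zeta\le1.4+2\cdot2$. The monotonicity survives the limit $J\to\infty$.

Equation (\ref{fano}) requires $\kappa<s$ and can be written as
\[
Q(\kappa,k,\mu)\equiv\frac{2\mu r}{4-\kappa-\kappa^2}=1 .
\]
On $[\sqrt2,s)$ the logarithmic derivative of the denominator is at most $-(2\sqrt2+1)/(2-\sqrt2)<-6.5$. Thus $Q$ increases strictly along the paths just described, and $Q\to\infty$ as $\kappa\to s$. It also increases strictly with $\mu$, starting from zero.

Increasing $\theta$ at fixed $\beta$ is such a path, because $dk^2/d\kappa^2=k_z/(2\beta-k_z)$. It starts at $\kappa_0^2=4\beta/(\beta+n_0)$ and ends at $\kappa>2$. So there is exactly one root if $\kappa_0<s$ and $Q(\kappa_0,0,\mu)<1$, and none otherwise. The first inequality is $\beta<sn_0$. The second is $\mu<\mu_c$, where $Q(\kappa_0,0,\mu_c)=1$.

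It remains to bound $\mu_c$. At $\kappa=\sqrt2$, $k=0$ we have $g_j=1-2/p_j^2$, and $\sum_{j\ge3}2/p_j^2\le1/(5+\sqrt2)$ by convexity. Hence $\prod g_j\ge g_1g_2[1-1/(5+\sqrt2)]>0.651$. By (\ref{low}),
\[
Q(\kappa_0,0,\mu)>Q(\sqrt2,0,\mu)>\frac{0.7\mu^2}{2-\sqrt2},
\]
which exceeds $1$ for $\mu\ge0.92$. This proves (I). In particular, the resonance of Ref.~\cite{Source} leaves the band before the beams become coherent.

From now on $\mu=1$. In terms of $u=B+A$ and $v=B-A$, Eq.~(\ref{chan}) reads
\begin{equation}
H_+u=-\Omega^2u-\lambda v,\qquad H_-v=-\Omega^2v-\lambda u ,
\label{uv}
\end{equation}
with $\lambda=2\beta\Omega>0$, $H_-=-\partial^2+\gamma^2+V-C^2$ and $H_+=H_--2C^2$. Below, $u$ and $v$ always refer to $\Psi$.

We shall use a comparison argument which Collot, Germain and Pacherie employed to exclude embedded eigenvalues \cite{CGP}. Let $H_1,H_2$ be Schr\"odinger operators with $H_iR_i=0$ and $R_i>0$ on $[x_0,\infty)$. Suppose that
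\[
H_1y_1=-cy_1-\lambda y_2,\qquad H_2y_2=-cy_2-\lambda y_1
\]
with $c\ge0$. Suppose also that $y_i>0$ for large $x$, and that $R_iy_i'-R_i'y_i\to0$ at $+\infty$. Then
\begin{equation}
y_i>0,\qquad (y_i/R_i)'<0\qquad\text{on }[x_0,\infty).
\label{comp}
\end{equation}
Indeed, $(R_1y_1'-R_1'y_1)'=R_1(cy_1+\lambda y_2)$, and likewise for $y_2$. To the right of a last zero of $y_1y_2$ both Wronskians would be negative. Both ratios $y_i/R_i$ would then grow toward the left, so there is no such zero.

One might hope that a saturable or competing nonlinearity restores the resonance in a homogeneous slab. Let us replace $|E|^2$ in (\ref{helm}) by any smooth real $f(|E|^2)$ with $f(0)=0$. Then $H_-=-\partial^2+\gamma^2-f(C^2)$ and $H_+=H_--2C^2f'(C^2)$. In the paraxial approximation the terms $\Omega^2$ are dropped from (\ref{uv}), so that $k^2=\lambda-\gamma^2$ and $\kappa^2=\lambda+\gamma^2$. The Vakhitov--Kolokolov condition $dP/d\gamma\ge0$ is necessary for stability. It implies $H_+\ge0$ on functions orthogonal to $C$ \cite{VK,GSS}.

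(II) \emph{In a homogeneous paraxial medium with any such $f$, a soliton with $dP/d\gamma\ge0$ has $T\ne0$ for all $k>0$.}

The proof uses a factorization due to Chang, Gustafson, Nakanishi and Tsai for power laws \cite{CGNT}, and extended by Martel and Rialland \cite{Martel}. Put $a=C\partial C^{-1}$, so that $H_-=a^\dagger a$. The symmetric operator $aH_+a^\dagger$ annihilates $C$, because $a^\dagger C=-2C'$ and $H_+C'=0$. Multiplied by $C$ on both sides, it therefore has the form $\partial^2C^2\partial^2-\partial\, b(x)\partial$. This means that
\begin{equation}
aH_+a^\dagger=a^\dagger Ma,\qquad M=H_+-6(\ln C)'',
\label{fact}
\end{equation}
where $M$ is found by comparing the second-order terms. The potential of $M$ tends to $\gamma^2$ exponentially.

Any smooth $y$ of compact support equals $a\eta$, with the decaying function $\eta=C\int_0^xy/C$. Since $a^\dagger\eta$ is orthogonal to $C$, Eq.~(\ref{fact}) gives $\langle y,My\rangle\ge0$. By Sturm's theorem, the solution $R_1\simeq e^{-\gamma x}$ of $MR_1=0$ is positive on the whole line. The operator $aa^\dagger$ has the positive zero mode $R_2=1/C$.

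Now set $y_1=a^2v$ and $y_2=-My_1/\lambda$. Applying $a^2$ to $H_+H_-v=\lambda^2v$ and using (\ref{fact}), we obtain
\[
My_1=-\lambda y_2,\qquad aa^\dagger y_2=-\lambda y_1 .
\]
Both functions behave as $(\kappa-\gamma)^2e^{-\kappa x}$ at $+\infty$, and $\kappa>\gamma$. So (\ref{comp}) holds for every $x_0$. It gives $y_2(x)\ge y_2(0)C(0)/C(x)$ for $x<0$, and $y_2$ is unbounded.

If $\tau$ were zero, the scattering solution would be a nonzero multiple of $\Psi$. Then $\Psi$ would be bounded, and by (\ref{uv}) so would its derivatives and $y_2$. This contradiction proves (II).

We therefore modulate the index. The idea is to use a linear structure which is transparent but has a large internal field. Such a structure concentrates the effect of a uniform Kerr nonlinearity. We take three layers,
\begin{equation}
n^2(x)=\begin{cases}n_0^2+q^2,&|x|<\vartheta/q,\\
n_0^2-q^2,&\vartheta/q<|x|<L,\\
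n_0^2,&|x|>L,\end{cases}
\label{core}
\end{equation}
where $L=(\vartheta+h)/q$, $\vartheta=\arctan(\tanh h)$, and $q,h>0$.

Equation (\ref{helm}) is not a well-posed evolution in $z$. By stability we mean orbital stability in $H^1$ for the paraxial equation $2in_0E_z+E_{xx}-VE+|E|^2E=0$, which has the same soliton profiles. A positive soliton is stable if $H_+$ has exactly one negative eigenvalue and no kernel, and $dP/d\gamma>0$ \cite{GSS}.

(III) \emph{Let $0<\theta_m<90^\circ$ and $\delta>0$. There are $q$ and $h$ for which the core (\ref{core}) has the following properties.}

(a) \emph{Without a soliton, $T>1-\delta$ for all $0<\theta\le\theta_m$.}

(b) \emph{It supports a continuous family of stable solitons for $n_0<\beta\le\beta_m=n_0/\cos\theta_m$.}

(c) \emph{For every $0<\theta\le\theta_m$, one of these solitons gives $T=0$ for fully coherent beams.}

\emph{For $\theta_m\le45^\circ$, the numbers $h$ and $q/(n_0\tan\theta_m)$ can be chosen depending only on $\delta$.}

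For the proof, choose the unit of length so that $n_0\tan\theta_m=1$. Then $\nu\equiv\gamma^2$ ranges over $(0,1]$, and $k<1$. The choice of $\vartheta$ gives the equation $\varphi''=V\varphi$ an even solution with continuous derivative. In the three regions of (\ref{core}) it is
\[
\varphi=\sqrt{\cosh2h}\,\cos qx,\qquad \cosh q(L-|x|),\qquad 1,
\]
and $\varphi\ge1$ everywhere. Define
\[
m=\int_{-L}^L\varphi^2dx,\qquad G=\int_{-L}^L\varphi^4dx .
\]
The products $qm$ and $qG$ depend only on $h$. Moreover $qm=O(e^{2h})$ and $qG\ge2\vartheta\cosh^4h$. We fix $G$, to be chosen below, and let $h\to\infty$ with $q$ adjusted accordingly. Then $2L\le m\to0$. The symbol $o(1)$ refers to this limit.

Substituting a field $\varphi y$ removes $V$ from our equations. On $[0,L]$ they all take the form
\[
(\varphi^2y')'=\varphi^2U_1(y)-\varphi^4U_2(y),
\]
where $y$ may be a vector and $U_{1,2}$ are polynomials in $y$ and in the parameters. Let the parameters, and the values of $y$ and $\varphi^2y'$ at one end, lie in a bounded set. As long as $y$ stays within distance $1$ of its initial value, $\varphi^2y'$ is bounded independently of $h$. So $y$ changes only by $O(L)$, and the solution exists on $[0,L]$ for large $h$. Uniformly on the bounded set,
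\begin{equation}
\begin{split}
y(x)&=y(0)+o(1),\\
y'(L)-\varphi^2(0)y'(0)&=-\tfrac12GU_2(y(0))+o(1).
\end{split}
\label{thin}
\end{equation}
Adjoining the derivatives of $y$ with respect to the parameters gives a system of the same form. Hence (\ref{thin}) may be differentiated with respect to them.

To prove (a) we use a bound of the kind introduced by Visser \cite{Visser}. For $C=0$ put $A=\varphi y$ and $a_\pm=(y\pm\varphi^2y'/ik)/2$. Outside the core these are the two running waves. They obey
\[
a_\pm'=\pm\tfrac{ik}2\left[(\varphi^2+\varphi^{-2})a_\pm+(\varphi^2-\varphi^{-2})a_\mp\right].
\]
Normalize the transmitted wave to unit amplitude. Flux conservation lets us write $|a_+|=\cosh\Theta$ and $|a_-|=\sinh\Theta$, with $\Theta(L)=0$. The equations give $|\Theta'|\le k\varphi^2/2$. Therefore
\begin{equation}
T\ge\sech^2(km/2)\ge1-m^2/4 ,
\end{equation}
and (a) holds for large $h$.

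For (b), write $C=\sqrt I\,\varphi\psi$ on $[0,L]$, where
\[
(\varphi^2\psi')'=\nu\varphi^2\psi-I\varphi^4\psi^3,\quad\psi(0)=1,\ \psi'(0)=0 .
\]
By (\ref{thin}), $\psi>0$. The profile continues beyond $L$ as $\sqrt2\gamma\sech\gamma(x-x_0)$ if
\[
\Delta(\nu,I)\equiv\left[\nu\psi^2-\tfrac12I\psi^4-\psi'^2\right]_{x=L}=0 .
\]
On $[0,1]\times[0,4]$, the function $\Delta$ converges with its first derivatives to $\nu-I/2-G^2I^2/4$. Also $\Delta(0,0)=0$ exactly. For large $h$ we thus have $\partial_\nu\Delta>0$, $\partial_I\Delta<0$ and $\Delta(\nu,4)<0$. So there is a unique smooth root $I(\nu)$, with $I(0)=0$ and $I>0$ for $\nu>0$.

Let $W=-\psi'(L)/\psi(L)$. Both $W$ and $GI/2$ converge in $C^1[0,1]$ to
\begin{equation}
W_\infty(\nu)=\sqrt{\nu+\frac1{4G^2}}-\frac1{2G}.
\label{W}
\end{equation}
Since $W(0)=0$, it follows that $W\ge c\nu$ with $c>0$ independent of $h$. The power is
\[
P=2I\int_0^L\varphi^2\psi^2dx+4(\gamma-W),
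\]
and therefore
\[
\frac{dP}{d\nu}=\frac2{\sqrt\nu}-\frac2{\sqrt{\nu+1/(4G^2)}}+o(1).
\]
The explicit part is positive and decreasing, and the remainder is uniform. So $dP/d\nu>0$ on all of $(0,1]$ for large $h$.

Next let $R$ solve $H_+R=0$ and equal $-C'>0$ for $x\ge L$. At $x=L$ we have $R'/R=\nu/W-2W$, which is bounded uniformly in $\nu$ and $h$. Applying (\ref{thin}) to the pair $\psi$ and $R/[R(L)\varphi]$ shows that $R>0$ on $[0,\infty)$.

By Sturm's theorem, $H_+$ is then strictly positive on odd functions. Its second eigenfunction, if there is one, is odd, so at most one eigenvalue is nonpositive. There is a negative one, since $\langle C,H_+C\rangle=-2\int C^4$. This proves (b).

For (c), apply (\ref{comp}) to (\ref{uv}) with $R_1=R$, $R_2=C$ and $x_0=0$. We get $u(0)>0$ and $v'(0)<0$. Hence $\Psi(0)$ and $\Psi'(0)$ never vanish, and every zero of $D$ is a total reflection. At fixed $\theta$ the function $D$ is continuous in $\beta$ by (\ref{volt}). It suffices to show that it changes sign.

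As $\beta\to n_0$, we have $P\to0$, while $\kappa$ has a positive limit. So $\Psi\to\varphi ye_2$, where $(\varphi^2y')'=\kappa^2\varphi^2y$ and $y$ decays at $+\infty$. Consequently
\[
D\to-\varphi^2yy'\big|_{x=0}=\int_0^\infty\varphi^2(y'^2+\kappa^2y^2)\,dx>0 .
\]

At $\beta=\beta_m$ we have $\gamma=1$. Equation (\ref{kappa}) then gives
\begin{equation}
2\le\kappa^2\le4-\cos^2\theta_m\qquad(0<\theta\le\theta_m).
\label{range}
\end{equation}
By (\ref{W}), $\int_L^\infty C^2=2(1-W)\le1/G+o(1)$. Write $\Psi=e^{-\kappa L}\varphi y$. Equation (\ref{volt}) gives $y(L)=e_2$ and $y'(L)=-\kappa e_2$, up to errors $O(1/G)+o(1)$. Inside the core,
\[
(\varphi^2y')'=-\varphi^2\Lambda y-I\varphi^4\psi^2(2+\sigma)y .
\]
By (\ref{thin}) and (\ref{W}), $y(0)=e_2$ and $\varphi^2(0)y'(0)=(2+\sigma-\kappa)e_2$, with errors of the same size. Thus, uniformly in $\theta$,
\begin{equation}
e^{2\kappa L}D=\kappa-2+O(1/G)+o(1).
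\end{equation}
In view of (\ref{range}), this is negative once we choose first $G$ and then $h$ large. This proves (c). The angle $\theta_m$ entered these choices only through the margin in (\ref{range}), which is uniform for $\theta_m\le45^\circ$. The proof of (III) is complete.

The same estimates give the line shape. Fix $\beta$ and $\theta$, and let first $h$ and then $G$ tend to infinity. Then $F(0)/\varphi(0)$ tends to the unit matrix, and $\varphi(0)F'(0)\to\diag(ik,-\kappa)+\gamma(2+\sigma)$. By (\ref{tau}),
\begin{equation}
T\to\frac{k^2(\kappa-2\gamma)^2}{k^2(\kappa-2\gamma)^2+\gamma^2(2\kappa-3\gamma)^2}.
\label{shape}
\end{equation}
The zero lies at
\begin{equation}
\beta=n_0\,\frac{3+\cos^2\theta}{4\cos\theta},
\end{equation}
so it moves away from the band edge as the intensity grows. The resonance is broad. At small angles it is centered at $k=\sqrt2\gamma$, and (\ref{shape}) stays below $3\%$ when $k$ varies by $\pm10\%$.

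Equation (\ref{shape}) is the line shape of a point nonlinearity \cite{Point}, and is the continuum counterpart of the single-site formulas of Refs.~\cite{Breathers,Vicencio}. Here it arises from a uniform Kerr medium through the linear index alone. Solitons that bifurcate from resonances of a linear potential were constructed by Turner and Weinstein, who analyzed their stability near the bifurcation \cite{TW}. For (c) we needed stability along the whole branch, up to $G\gamma\gg1$.

At finite $G$ the tuning law is explicit in the paraxial approximation with $h\to\infty$. Put $t=W/\gamma$ and $K=\kappa/\gamma$. Then
\[
G\gamma=\frac t{1-t^2},\qquad GP=\frac{4t}{1+t}.
\]
Outside the core we can use the known solution \cite{Kaup} $\Psi\propto e^{-K\xi}(-\sech^2\xi,(K+\tanh\xi)^2)^T$, with $\xi=\gamma(x-x_0)$. By (\ref{thin}), $D=0$ becomes $\Psi\cdot[\partial_\xi\Psi+t(2+\sigma)\Psi]=0$ at $\tanh\xi=t$, that is,
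\begin{equation}
K\left[1-\frac{1-t^2}{(K+t)^2}\right]^2=2t,\qquad k=\gamma\sqrt{K^2-2}.
\end{equation}
The left side increases with $K\ge\sqrt2$. A root $K>\sqrt2$ exists precisely when $w=\sqrt2t$ satisfies $w^5+4w^4+8w^3+8w^2>4$, or $t>t_c\approx0.38$. In this limit exactly one angle is reflected for every power between $P_c\approx1.1/G$ and $2/G$.

The construction requires $q$ to be large compared with $n_0\tan\theta_m$, and we have not optimized the constants. The index step $q^2$ scales as $\theta_m^2$, so weakly modulated dielectric slabs are suited to small angles. At large angles the barriers have $n^2<0$, and (III) should be read as a statement about Eq.~(\ref{helm}).

To conclude, a stable soliton in a three-layer core switches a weak coherent beam from almost complete transmission to exact reflection. The resonance is broad, and the soliton intensity tunes it through the whole design range of angles. In a homogeneous Kerr core there is at most one Fano resonance, and it exists precisely for $\beta/n_0<(\sqrt{17}-1)/2$ and $\mu<\mu_c(\beta)$. For paraxial coherent beams and stable solitons, no local nonlinearity can replace the inhomogeneity of the core.

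\end{document}
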